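\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Pairs of consecutive gaps between zeta zeros]{A Note on Pairs of Consecutive Gaps between Zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann Hypothesis, we prove that the mean of two consecutive gaps between zeros of the zeta-function is less than $0.5125$ average spacings a positive proportion of the time, and greater than $2.69$ average spacings a positive proportion of the time. For the mean of $r$ consecutive gaps we obtain the values $1\pm(2+o(1))/\sqrt r$ as $r\to\infty$.
\end{abstract}

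\maketitle

\section{Introduction}

Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the non-trivial zeros of $\zeta(s)$, repeated according to multiplicity. There are $N(T)\sim\frac T{2\pi}\log T$ of them up to height $T$. For an integer $r\ge1$, the normalized mean of $r$ consecutive gaps is
$$ \Delta_r(n):=\frac{(\gamma_{n+r}-\gamma_n)\log\gamma_n}{2\pi r},$$
and we put
$$\lambda_r:=\limsup_{n\to\infty}\Delta_r(n)\qquad\text{and}\qquad\mu_r:=\liminf_{n\to\infty}\Delta_r(n).$$
With $\lambda=\lambda_1$ and $\mu=\mu_1$ we have $\mu\le\mu_r\le1\le\lambda_r\le\lambda$. We say that a property holds for a positive proportion of $n$ if, for all large $T$, it holds for $\gg N(T)$ integers $n\le N(T)$.

Bui, Milinovich \& Ng \cite{BMN} proved on the Riemann Hypothesis (RH) that $\lambda>2.69$ and $\mu<0.5155$. We show that their theorem is true for two consecutive gaps at once, for a positive proportion of the zeros, and with a better constant for small gaps.

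\begin{theorem}\label{th1}
Assume RH. Then $\lambda_2>2.69$ and $\mu_2<0.5125$. Moreover, each of the inequalities $\Delta_2(n)>2.69$ and $\Delta_2(n)<0.5125$ holds for a positive proportion of $n$.
\end{theorem}

Thus three consecutive zeros often lie within $1.025$ average spacings. The same method applies to longer runs.

\begin{theorem}\label{th2}
Assume RH. There is an absolute constant $C$ such that, for every sufficiently large $r$, each of the inequalities
$$\Delta_r(n)>1+\frac2{\sqrt r}-\frac{C\sqrt{\log r}}r\qquad\text{and}\qquad\Delta_r(n)<1-\frac2{\sqrt r}+\frac{C\sqrt{\log r}}r$$
holds for a positive proportion of $n$.
\end{theorem}

We summarize what was known on RH. For single gaps, the method of Montgomery \& Odlyzko \cite{MO} was developed in \cite{CGG,BMN,FW,P}. Bui \& Milinovich \cite{BM} obtained $\lambda>3.18$ by a different argument, and Inoue \cite{I2} obtained $\mu<0.50895$. Recently Bondarenko \& Heap \cite{BH} and, independently, Durkan \& Pearce-Crump \cite{DP} proved that $\mu\le\frac12$. The latter authors also showed that $\Delta_1(n)<\frac12+\varepsilon$ for a positive proportion of $n$, and that $\lambda>3.63846723$. We do not improve these last two constants. Theorem \ref{th1} strengthens \cite{BMN} in another direction, and it does not follow from these results on single gaps.

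The problem for $r\ge2$ goes back to Selberg \cite{S}. Conrey \& Turnage-Butterbaugh \cite{CT} gave explicit bounds of the shape $1\pm A/\sqrt r$, with $A$ about $0.9$ for large $r$. For $r=2$ their method gives approximately $\lambda_2\ge1.85$ and $\mu_2\le0.563$. For later improvements see \cite{I1,IKT}. As explained in the next section, the classical Montgomery--Odlyzko criterion can give neither $\lambda_2>2.69$ nor an asymptotic constant $A>\sqrt2$.

The value $\frac12$ is a natural barrier for $\mu_2$, as it is for $\mu$. Gaps below half the average spacing are connected with the class number problem \cite{CI}, and the known correlations of the zeros are consistent with all normalized gaps being close to positive multiples of $\frac12$; see \cite{LR}.

\section{A criterion for exhibiting irregularity in runs of consecutive gaps}

From now on we assume RH. Let $c>0$ be fixed, let $T$ be large, and put $L=\log T$ and $h=2\pi c/L$. Let $N_c(t)$ be the number of ordinates in $(t-h/2,t+h/2]$.

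In the method of \cite{MO,CGG} one averages $N_c(t)$ against $|\sum a_kk^{-it}|^2$, where the polynomial is slightly shorter than $T$ and $\sum|a_k|^2=1$. The average is
$$c-\re\sum_{k,n}a_k\overline{a_{kn}}\,\frac{g(n)\Lambda(n)}{\sqrt n}+o(1),\qquad g(n)=\frac{2\sin(\pi c\log n/L)}{\pi\log n}.$$
Since $\sum_{n\mid m}\Lambda(n)\le L$ for $m\le T$, Cauchy's inequality bounds the square of the double sum by $L\sum_{n\le T}g(n)^2\Lambda(n)/n\le2c+o(1)$. So the average cannot be moved by more than $\sqrt{2c}$. This gives the limitations mentioned above.

We use instead a polynomial indexed by reduced fractions $m/n$ with $m,n<\sqrt T$. This device was introduced by Durkan \& Pearce-Crump \cite{DP} for large single gaps. For small gaps we combine it with the idea, due to \cite{BH} and \cite{DP}, of resonating a holomorphic function of the quotient $\zeta(s+ih/2)/\zeta(s-ih/2)$. For $r$ gaps the appropriate function is the $r$th root. Removing the small primes to obtain positive proportions is also an idea from \cite{DP}.

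Let $\beta$ be a bounded real Borel function on $[0,1]$ which vanishes near $0$. Define a finite measure $\nu$ on $[0,\infty)$ by the convolution series
$$\nu=\sum_{j\ge0}\frac1{j!}\Big(\beta(u)^2\,\frac{du}u\Big)^{*j},$$
the term $j=0$ being the unit mass at $0$. For bounded complex Borel functions on $[0,1]$ put
\begin{equation}\label{eq:B}
\langle f_1,f_2\rangle=\int_{[0,1]}f_1\overline{f_2}\,d\nu,\qquad
Bf(u)=\frac2\pi\int_0^{1-u}\beta(v)\frac{\sin(\pi cv/2)}v f(u+v)\,dv.
\end{equation}
Suppose that $\langle f,f\rangle>0$, and write
$$H(c)=c-2\,\frac{\re\langle Bf,f\rangle}{\langle f,f\rangle}.$$

\begin{proposition}\label{prop}
Let $r\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $H(c)<r$, then $\lambda_r>c/r$, and $\Delta_r(n)>c/r$ for a positive proportion of $n$.
\item[(b)] If $H(c)>r$, then $\mu_r<c/r$, and $\Delta_r(n)<c/r$ for a positive proportion of $n$.
\item[(c)] The conclusions of {\rm(b)} also hold if
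$$\im\Big(e^{i\pi c/r}\big\langle e^{-i\pi B/r}f,f\big\rangle^2\Big)<0.$$
\end{enumerate}
\end{proposition}

The divisor-type coefficients of \cite{CGG,BMN} correspond to constant $\beta$, which we treat as a limiting case.

\begin{corollary}\label{cor}
Let $\ell\ne0$ be real and let $f$ be continuous. Proposition \ref{prop} remains true if, in \eqref{eq:B}, we take $\beta\equiv\ell$ and $d\nu=\ell^2u^{\ell^2-1}du$.
\end{corollary}

\begin{proof}
Form $\nu_\eta$ and $B_\eta$ from $\beta=\ell\,\mathbf 1_{[\eta,\infty)}$. The values of $\beta$ beyond $1$ do not affect \eqref{eq:B}. As $\eta\to0$ we have $B_\eta\to B$ in operator norm on $C[0,1]$. For $w>0$, Frullani's integral gives
$$\frac{\int e^{-wu}d\nu_\eta}{\int e^{-u}d\nu_\eta}=\exp\Big(\ell^2\int_\eta^\infty\frac{e^{-wu}-e^{-u}}u\,du\Big)\longrightarrow w^{-\ell^2}.$$
By the continuity theorem for Laplace transforms, the restriction of $\nu_\eta$ to $[0,1]$, normalized to have mass one, tends weakly to $\ell^2u^{\ell^2-1}du$. The hypotheses of the proposition are strict inequalities and are unaffected by rescaling $\nu$. Hence they hold for some $\eta>0$ if they hold in the limit.
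\end{proof}

\section{Proof of the criterion}

We begin with some reductions. Let $\beta$ vanish on $[0,2\eta]$. Approximate it boundedly and almost everywhere by functions in $C_c^\infty(\eta,1)$; the measures $\nu$ then converge in total variation. As $\nu$ is absolutely continuous apart from its atom at $0$, we may likewise approximate $f$ by smooth functions with the same value at $0$. Since the hypotheses are strict, we may therefore assume that
$$\beta\in C_c^\infty(\eta,1)\qquad\text{and}\qquad f\in C_c^\infty(-1,\vartheta)\quad\text{for some }0<\vartheta<1.$$
For the same reason we may insert a factor $e^{-\delta v/2}$ in the integral defining $B$, where $\delta>0$ is small and fixed. In this section $B$ denotes the modified operator, and implied constants may depend on all the fixed data.

Put $K=\sqrt T$ and $u_m=\log m/\log K$. Let
$$a_m=\frac{f(u_m)}{\sqrt m}\prod_{p\mid m}\beta(u_p)$$
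for squarefree $m$, and let $a_m=0$ otherwise. If $a_m\neq0$, then $m\le K^\vartheta$ and $m$ has at most $1/\eta$ prime factors, all exceeding $K^\eta$. Our test function is
$$R(t)=\sum_{(m,n)=1}\overline{a_m}\,a_n\Big(\frac mn\Big)^{-it}.$$

Let $\sigma_0=\frac12+\delta/L$ and
$$z(t)=c+\frac1\pi\int_{-h/2}^{h/2}\frac{\zeta'}\zeta(\sigma_0+it+iv)\,dv.$$
For $t\asymp T$, the partial fraction expansion gives
$$\re\frac{\zeta'}\zeta(\sigma_0+it)=\pi\sum_\gamma P(t-\gamma)-\frac L2+O(1),\qquad P(v)=\frac1\pi\,\frac{\delta/L}{(\delta/L)^2+v^2}.$$
Consequently
\begin{equation}\label{eq:poisson}
\re z(t)=(P*N_c)(t)+O(1/L)\qquad(T/2\le t\le3T).
\end{equation}

\begin{lemma}\label{lem1}
For each fixed integer $k\ge1$,
$$\int_{T/2}^{3T}\big(|z(t)|^{2k}+N_c(t)^{2k}\big)\,dt\ll T\qquad\text{and}\qquad\int_T^{2T}|R(t)|^{2k}\,dt\ll T.$$
\end{lemma}

\begin{proof}
Let $x=T^{1/(4k)}$ and $\sigma_1=\frac12+1/\log x$. Selberg's estimates \cite[\S14.21]{T} state that, for $t\asymp T$,
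$$\Big|\frac{\zeta'}\zeta(\sigma_1+it)\Big|+\sum_\gamma\frac{\sigma_1-\frac12}{(\sigma_1-\frac12)^2+(t-\gamma)^2}\ll L+\Big|\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\Big|,$$
where $0\le\Lambda_x\le\Lambda$. On comparing partial fractions, the same bound holds for $\frac{\zeta'}\zeta(\sigma_0+it)$. The $k$th power of the last polynomial has length at most $\sqrt T$, and the squares of its coefficients sum to $O(L^{2k})$. By the mean value theorem for Dirichlet polynomials,
\begin{equation}\label{eq:selberg}
\int_{T/4}^{4T}\Big|\frac{\zeta'}\zeta(\sigma_0+it)\Big|^{2k}dt\ll TL^{2k}.
\end{equation}
This gives the bound for $z$. Each zero counted by $N_c(t)$ contributes $\gg1$ to $(P*N_c)(t)$, so the bound for $N_c$ follows from \eqref{eq:poisson}.

Next let $S(t)=\sum_p\beta(u_p)p^{-1/2-it}$. Write $\beta(u)e^{\delta u/2}/u=\int\psi(\xi)e^{-i\xi u}d\xi$, where $\psi$ is entire and decays rapidly on horizontal lines. Mellin inversion and a shift of contour give
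$$S(t)=-\frac1{\log K}\int_{|\xi|\le\sqrt T}\psi(\xi)\,\frac{\zeta'}\zeta\Big(\sigma_0+it+\frac{i\xi}{\log K}\Big)d\xi+O(1)\qquad(t\asymp T).$$
The error accounts for the pole at $1$, the range $|\xi|>\sqrt T$, and the proper prime powers in $[K^\eta,K]$. Thus $\int_{T/2}^{3T}|S|^{2k}\ll T$ for every fixed $k$, by \eqref{eq:selberg}.

Finally, write $f(u)=\int\widehat f(\tau)e^{i\tau u}d\tau$. This expresses $R(t)$ as an integral against $\overline{\widehat f(\tau_1)}\widehat f(\tau_2)$ of sums over at most $2/\eta$ distinct primes. Remove the distinctness conditions by inclusion--exclusion. A block of two or more equal primes gives a factor $\ll\sum_{K^\eta\le p\le K}1/p\ll1$. Therefore
$$R(t)\ll\iint|\widehat f(\tau_1)\widehat f(\tau_2)|\Big(1+\Big|S\Big(t+\frac{\tau_1}{\log K}\Big)\Big|+\Big|S\Big(t+\frac{\tau_2}{\log K}\Big)\Big|\Big)^{2/\eta}d\tau_1d\tau_2.$$
The ranges $|\tau_i|>\sqrt T$ are negligible, and Minkowski's inequality completes the proof.
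\end{proof}

Let $U=T/L$ and
$$W(t)=\frac2T\int_{5T/4}^{7T/4}\frac{e^{-(t-v)^2/(2U^2)}}{\sqrt{2\pi}\,U}\,dv.$$
This function is entire. On the real line $0\le W\le2/T$ and $\int W=1$, and for real $\omega$
\begin{equation}\label{eq:W}
\Big|\int_{-\infty}^{\infty}W(t)e^{-i\omega t}dt\Big|\le e^{-U^2\omega^2/2}.
\end{equation}
When $|\im t|\le2$ and $\re t\notin(T,2T)$, it is smaller than any power of $1/T$ and has Gaussian decay. The next lemma is a variant of \cite[Proposition 1]{DP}.

\begin{lemma}\label{lem2}
For each $j\ge0$ the limit
$$M_j=\lim_{T\to\infty}\int_T^{2T}z(t)^j|R(t)|^2W(t)\,dt$$
exists, and for all complex $w$,
\begin{equation}\label{eq:gen}
\sum_{j\ge0}M_j\frac{w^j}{j!}=e^{cw}\big\langle e^{-wB}f,f\big\rangle^2.
\end{equation}
\end{lemma}

\begin{proof}
Expand $|R(t)|^2$ as a finite sum over pairs of fractions $m/n$ and $m'/n'$, and move the path of integration to $\im t=-\frac32$. By RH, $z$ is holomorphic and $O(L)$ in the rectangle crossed, so the vertical sides are negligible. On the new line
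$$z(t)=c-\sum_{k\ge2}\frac{\Lambda(k)g(k)}{k^{\sigma_0+it}},\qquad\text{and we write}\qquad z(t)^j=\sum_{k\ge1}\frac{e_j(k)}{k^{\sigma_0+it}}.$$
Both series converge absolutely. Extend the integral to the whole line, integrate termwise, and return each term to the real axis. The frequencies that occur are $\omega=\log(kmn'/m'n)$. Since $m'n\le T^\vartheta$, a non-zero frequency satisfies $|\omega|\ge\max(\frac12T^{-\vartheta},\log k-L)$. By \eqref{eq:W} all such terms together contribute $o(1)$.

If $\omega=0$, then $m'=mk_1$, $n=n'k_2$ and $k=k_1k_2$ for some integers $k_1,k_2$. The corresponding term is
$$\frac{e_j(k_1k_2)}{(k_1k_2)^{\sigma_0}}\;\overline{a_m}\,a_{mk_1}\;\overline{a_{n'}}\,a_{n'k_2}\ \ll\ \frac1{mk_1n'k_2}.$$
It involves boundedly many primes, all in $[K^\eta,K]$. Over this range $\sum1/p=O(1)$ and $\sum1/p^2=o(1)$. So terms in which two primes coincide may be inserted or deleted at a cost of $o(1)$. If $k$ is a product of $i$ distinct primes, then $e_j(k)=0$ for $i>j$, and otherwise
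$$e_j(k)=\frac{j!}{(j-i)!}\,c^{j-i}\prod_{p\mid k}\Big(-\frac2\pi\sin\frac{\pi cu_p}2\Big).$$
By Mertens' theorem each sum over a prime with weight $1/p$ tends to an integral against $du/u$. The sums over $m$ and $n'$ each produce $\nu$, and each prime factor of $k_1$ or $k_2$ produces one application of $-B$. Sorting by the numbers $i_1,i_2$ of prime factors of $k_1,k_2$, we obtain
$$M_j=\sum_{i_0+i_1+i_2=j}\frac{j!}{i_0!\,i_1!\,i_2!}\,c^{i_0}\big\langle(-B)^{i_1}f,f\big\rangle\big\langle(-B)^{i_2}f,f\big\rangle.$$
As $B$ is bounded in the supremum norm, this is \eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Note that $M_0>0$ and $\re M_1=H(c)M_0$. Let $E_+$ and $E_-$ be the sets of $t\in[T/2,3T]$ on which $N_c(t)>r$ and $N_c(t)<r$, respectively. We claim that $|E_+|\gg T$ in cases (b) and (c), and that $|E_-|\gg T$ in case (a).

Suppose that $|E_+|=o(T)$ along a sequence of $T$. By Lemma \ref{lem1} and Cauchy's inequality, $\int_{E_+}N_c=o(T)$. From \eqref{eq:poisson} and the bound $N_c(v)\ll\log(|v|+2)$ we get
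$$-o(1)\le\re z(t)\le r+\big(P*(N_c\mathbf 1_{E_+})\big)(t)+o(1)\qquad(T\le t\le2T).$$
Hence, for fixed $\varepsilon>0$, the point $z(t)$ lies in the strip
$$\mathcal S_\varepsilon=\{z:-\varepsilon\le\re z\le r+\varepsilon\}$$
for all $t\in[T,2T]$ outside a set of measure $o(T)$. By Lemma \ref{lem1} and H\"older's inequality, this exceptional set contributes $o(1)$ to each integral in Lemma \ref{lem2}. So for every polynomial $Q(z)=\sum q_jz^j$,
\begin{equation}\label{eq:Q}
\re\sum_jq_jM_j\ \ge\ M_0\inf_{\mathcal S_\varepsilon}\re Q.
\end{equation}
Taking $Q(z)=r-z$ and letting $\varepsilon\to0$ gives $H(c)\le r$, contrary to (b).

For (c), fix $0<\alpha<1/r$ and choose $\varepsilon$ so that $\varrho:=\alpha(r+2\varepsilon)<1$. Put $w=i\pi\alpha(z-r/2)$, so that $|\im w|\le\pi\varrho/2$ on $\mathcal S_\varepsilon$. Take $Q=(1+w/D)^D$ with $D$ a large even integer, and let $z\in\mathcal S_\varepsilon$.
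\begin{itemize}
\item If $|1+\re w/D|\ge\varrho$, then one of $\pm(1+w/D)$ has argument at most $\pi/(2D)$ in absolute value. Hence $\re Q\ge0$.
\item Otherwise $|Q|\le(\varrho+2/D)^D$, which tends to $0$ as $D\to\infty$.
\end{itemize}
The coefficient of $w^j$ in $Q$ lies in $[0,1/j!]$ and tends to $1/j!$. Also $|M_j|\le C_1^{j+1}$ for some constant $C_1$. We may therefore let $D\to\infty$ in \eqref{eq:Q}, and \eqref{eq:gen} gives
$$\re\Big(e^{i\pi\alpha(c-r/2)}\big\langle e^{-i\pi\alpha B}f,f\big\rangle^2\Big)\ge0.$$
Letting $\alpha\to1/r$ contradicts (c).

Similarly, if $|E_-|=o(T)$ along a sequence, then $\re z(t)\ge r-\varepsilon$ outside a set of measure $o(T)$. This gives $H(c)\ge r$, contrary to (a). The claim is proved.

It remains to count the gaps. If $t\in E_+$, then $(t-h/2,t+h/2]$ contains $\gamma_n,\dots,\gamma_{n+r}$ for some $n$. Each $n$ accounts for a set of $t$ of measure at most $h$. So in cases (b) and (c) there are $\gg TL$ indices with $\gamma_n\asymp T$ and $\gamma_{n+r}-\gamma_n\le h$.

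If $t\in E_-$, let $n$ be the largest index with $\gamma_n\le t-h/2$. Then $\gamma_{n+r}>t+h/2$. So in case (a) the intervals $(\gamma_n,\gamma_{n+r})$ of length greater than $h$, with $\gamma_n\asymp T$, have total length $\gg T$. Fujii's estimate \cite[\S9.25]{T}
$$\sum_{\gamma_n\le4T}(\gamma_{n+1}-\gamma_n)^2\ll T/L$$
and Cauchy's inequality show that there are $\gg TL$ of them.

In all cases $\log\gamma_n\sim L$. The hypotheses persist when $c$ is changed slightly, so the strict inequalities follow.
\end{proof}

\section{Large Gaps: lower bounds for $\lambda_2$ and $\lambda_r$}

First let $r=2$. In Corollary \ref{cor} take $c=2y$ and $f(u)=F(1-u)$ with $F$ real. Then
$$\frac{H(2y)}2=y-\frac{2\ell}\pi\,\frac{\int_0^1(1-x)^{\ell^2-1}F(x)\int_0^x\frac{\sin(\pi yv)}vF(x-v)\,dv\,dx}{\int_0^1(1-x)^{\ell^2-1}F(x)^2\,dx}.$$
The right side is exactly the expression that arises for single gaps in \cite[\S3]{BMN}. It is shown there to be less than $1$ when
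$$y=2.69,\qquad\ell=3.1,\qquad F(x)=1+10x+39x^2.$$
Thus $H(5.38)<2$, and part (a) gives the large gaps in Theorem \ref{th1}.

For Theorem \ref{th2} we let $\beta$ vary. Write $\sinc x=\sin(\pi x)/(\pi x)$ and $y=c/2$, with $c$ large. In Proposition \ref{prop} take
$$f\equiv1,\qquad\beta(v)=a\sinc(yv)\,\mathbf 1_{[y^{-2},1]}(v),\qquad a=\sqrt c-\sqrt{\log c}.$$
The kernel of $B$ is then $(2y/a)\beta(v)^2$. The definition of $\nu$ gives the identity $u\,d\nu=(\beta(v)^2dv)*\nu$, and so
\begin{equation}\label{eq:cond}
\frac{\langle Bf,f\rangle}{\langle f,f\rangle}=\frac{2y}a\,\frac{\int_{[0,1]}u\,d\nu}{\nu([0,1])}=\frac2a\,\mathbb E(X\mid X\le y),
\end{equation}
where $X/y$ has distribution proportional to $\nu$. This is a compound Poisson distribution, and $X$ has mean and variance
$$m=a^2\int_{1/y}^y\sinc^2x\,dx,\qquad V=a^2\int_{1/y}^yx\sinc^2x\,dx\ll a^2\log c.$$
In particular $a^2/2-O(1)\le m\le a^2/2$, whence $y-m\ge a\sqrt{\log c}$.

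Let $m-s$ and $m+s'$ be the means of $X$ conditioned on $X\le y$ and on $X>y$. The two-valued conditional mean has variance $ss'$, so $ss'\le V$. Since $s'\ge y-m$, we get $s\ll a\sqrt{\log c}$. Now \eqref{eq:cond} yields
\begin{equation}\label{eq:ratio}
\frac{\langle Bf,f\rangle}{\langle f,f\rangle}\ge\sqrt c-O\big(\sqrt{\log c}\,\big).
\end{equation}
Hence $H(c)\le c-2\sqrt c+O(\sqrt{\log c})$. This is less than $r$ for $c=r+2\sqrt r-C\sqrt{\log r}$, provided that $C$ and then $r$ are large enough. Part (a) gives the first inequality of Theorem \ref{th2}.

\section{Small Gaps: upper bounds for $\mu_2$ and $\mu_r$}

Replacing $\beta$ by $-\beta$ leaves $\nu$ unchanged and reverses the sign of $B$. By \eqref{eq:ratio} we then have $H(c)\ge c+2\sqrt c-O(\sqrt{\log c})$. This exceeds $r$ for $c=r-2\sqrt r+C\sqrt{\log r}$, and part (b) completes the proof of Theorem \ref{th2}.

For $r=2$, part (b) with the parameters of \cite[\S4]{BMN} gives $\mu_2<0.5155$. To do better we use part (c), with a complex-valued $f$. In Corollary \ref{cor} take $c=41/40$, $\ell=-6/5$ and
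$$f(u)=\sum_{j=0}^2f_j(1-u)^j,\qquad(f_0,f_1,f_2)=(1,\ 0.6-1.1i,\ -0.6+0.1i).$$
Put $A=\langle e^{-i\pi B/2}f,f\rangle$. We must show that $\im(e^{41\pi i/80}A^2)<0$, and for this it suffices that
\begin{equation}\label{eq:goal}
\frac{39\pi}{160}<\arg A<\frac\pi4.
\end{equation}

Let $\kappa=41\pi/80$ and $Jf(u)=\int_u^1f(v)\,dv$. The operator $J^n$ has kernel $v^{n-1}/(n-1)!$. Expanding the sine in \eqref{eq:B} therefore gives $B=\frac{2\ell}\pi\arctan(\kappa J)$, as a norm-convergent power series. Consequently
$$e^{-i\pi B/2}=\Big(\frac{1+i\kappa J}{1-i\kappa J}\Big)^{3/5}=\sum_{n\ge0}c_n(i\kappa J)^n,$$
where $c_0=1$, $c_1=\frac65$ and $(n+1)c_{n+1}=\frac65c_n+(n-1)c_{n-1}$. Set
$$b_n=\int_0^1(1-u)^n\,d\nu=\prod_{k=1}^n\frac k{k+36/25}.$$
Then
$$A=\sum_{n\ge0}c_nI_n\frac{(i\kappa)^n}{n!},\qquad I_n=n!\,\langle J^nf,f\rangle=\sum_{j,k=0}^2\overline{f_j}f_k\binom{n+k}k^{-1}b_{n+j+k}.$$
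The $c_n$, and the real and imaginary parts of the $I_n$, are rational. To six decimal places they are as follows.
$$\begin{array}{c|c|c|c}
n&c_n&\re I_n&\im I_n\\\hline
0&1.000000&1.472429&0.000000\\
1&1.200000&0.586840&0.132157\\
2&0.720000&0.329133&0.117391\\
3&0.688000&0.215279&0.096063\\
4&0.566400&0.153973&0.078881\\
5&0.548736&0.116784&0.065811\\
6&0.487347&0.092335&0.055826\\
7&0.475500&0.075297&0.048068\\
8&0.436835&0.062888&0.041926\\
9&0.428078&0.053531&0.036979
\end{array}$$
By induction $0<c_n\le\frac65$. Since $|f|^2\le2.33$ on $[0,1]$, we have $|I_n|\le2.33\,b_n<0.1$ for $n\ge10$. The terms with $n\ge10$ thus contribute less than $5\cdot10^{-6}$ in absolute value, and
$$\big|A-(0.976137+0.938693\,i)\big|<10^{-5}.$$
It follows that
$$1>\frac{\im A}{\re A}>0.9616>0.96148\ldots=\tan\frac{39\pi}{160}.$$
This is \eqref{eq:goal}. Since $c/2=0.5125$, the proof of Theorem \ref{th1} is complete.

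\section{Some Concluding Remarks}

The constant $2$ in Theorem \ref{th2} is the best that parts (a) and (b) of Proposition \ref{prop} can give. Indeed, with $y=c/2$, Cauchy's inequality and the identity $u\,d\nu=(\beta^2dv)*\nu$ show that, for all $\beta$ and $f$,
$$|\langle Bf,f\rangle|^2\le\langle f,f\rangle\int_0^\infty4y^2\sinc^2(yv)\,dv\int_{[0,1]}u|f(u)|^2\,d\nu\le c\,\langle f,f\rangle^2.$$
Thus $|H(c)-c|\le2\sqrt c$.

The statement one would most like to have is $\mu_2\le\frac12$. It would contain the bound $\mu\le\frac12$ of \cite{BH,DP}, and any improvement on it would give $\mu<\frac12$. We have not been able to prove it. Part (c) uses only the inequalities $0\le N_c(t)\le r$. When $r=1$, every possible value of $N_c(t)$ is an endpoint of this range. When $r=2$, the argument gains nothing from the intervals containing exactly one zero, and it seems likely that these must be taken into account to reach $\frac12$. We do not claim that the parameters used for Theorem \ref{th1} are optimal.

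\end{document}
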